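# Steady shear-thinning flows without Lipschitz truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Jeßberger–Růžička existence theorem for the fully inhomogeneous, steady generalized Navier–Stokes equations. It covers the whole range $\frac{2d}{d+2}<p<2$, on Lipschitz domains, under the original smallness condition. Lipschitz truncation is replaced by one inequality, obtained by cutting off the gradient at a level, applying a fixed linear projection, and averaging over the level.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let
$$\frac{2d}{d+2}<p<2,\qquad p^*=\frac{dp}{d-p},\qquad s=\max\{p,(p^*/2)'\}.$$
We consider
$$-\operatorname{div}S(Dv)+(v\cdot\nabla)v+\nabla\pi=f,\qquad \operatorname{div}v=g_1,\qquad v|_{\partial\Omega}=g_2,$$
where $Dv$ is the symmetric gradient. The stress $S:\mathbb R^{d\times d}_{\rm sym}\to\mathbb R^{d\times d}_{\rm sym}$ has $p$-$\delta$-structure. That is, $S(0)=0$ and, for some $\delta\ge0$ and $C_1,C_2>0$,
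$$
\begin{aligned}
(S(X)-S(Y)):(X-Y)&\ge C_1(\delta+|Y|+|X-Y|)^{p-2}|X-Y|^2,\\
|S(X)-S(Y)|&\le C_2(\delta+|Y|+|X-Y|)^{p-2}|X-Y|.
\end{aligned}\tag{1}
$$

We use the constants of [13]. Let $C_3>0$ be any constant with
$$(S(X)-S(Y)):(X-Y)\ge C_3\int_0^{|X-Y|}(\delta+|Y|+t)^{p-2}\,t\,dt.\tag{2}$$
The integrand is increasing, so $C_3=C_1$ is admissible. Let $c_K$ and $c_S$ be Korn and Sobolev constants: for $u\in W_0^{1,p}$ and $g\in W^{1,s}$,
$$
\begin{gathered}
\|u\|_{1,p}\le c_K\|Du\|_p,\qquad \|u\|_{2s'}^2\le c_S\|u\|_{1,p}^2,\\
\|g\|_{2p'}^2\le c_S\|g\|_{1,s}^2,\qquad \|g\|_{2s'}\|u\|_{2s'}\le c_S\|g\|_{1,s}\|u\|_{1,p}.
\end{gathered}\tag{3}
$$
These embeddings hold because $2s'\le p^*$ and $\frac1s-\frac1d\le\frac1{2p'}$. The last inequality is the average of $\frac1s\le\frac1p$ and $\frac1s\le1-\frac2p+\frac2d$. The three occurrences of $c_S$ in (3), and correspondingly below, may also be read as three separate constants.

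**Theorem** (Jeßberger–Růžička [13, Theorem 3.4], for $d=2,3$). *Let $f\in(W_0^{1,p})^*$, $g_1\in L^s(\Omega)$ and $g_2\in W^{1-1/s,s}(\partial\Omega)$. Let $g\in W^{1,s}(\Omega)$ satisfy $\operatorname{div}g=g_1$ and $g|_{\partial\Omega}=g_2$. Put*
$$
\begin{aligned}
G_1&=C_3/p,\qquad G_2=c_Sc_K^2\big(\|Dg\|_s+\tfrac12\|g_1\|_s\big),\\
G_3&=(C_2+C_3)\big\||Dg|+\delta\big\|_p^{p-1}+c_S\|g\|_{1,s}^2+c_Sc_K\|g_1\|_s\|g\|_{1,s}+c_K\|f\|_{(W_0^{1,p})^*},
\end{aligned}
$$
*and assume*
$$G_2^{p-1}G_3^{2-p}\le(2-p)^{2-p}(p-1)^{p-1}G_1.\tag{4}$$
*Then there is $(v,\pi)\in W^{1,p}(\Omega)\times L^{s'}(\Omega)$ with $\operatorname{div}v=g_1$, $v|_{\partial\Omega}=g_2$ and*
$$\int_\Omega\Big[\big(S(Dv)-v\otimes v\big):D\varphi-g_1\,v\cdot\varphi-\pi\operatorname{div}\varphi\Big]=\langle f,\varphi\rangle\quad\text{for all }\varphi\in W_0^{1,s}.\tag{5}$$

The existence of a lifting $g$ satisfying (4) is exactly the smallness assumption of [13]. The trace space is printed there as $W^{s-1/s,s}$. Only the lifting is used below, so either reading is covered.

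### Previous proofs

For $p>\frac{3d}{d+2}$ the velocity difference is an admissible test function, and monotone operator theory applies. See Lions [15] for homogeneous data and Blavier–Mikelić [1] for small boundary data. For smaller $p$, the difficulty is to pass to the limit in $S(Dv_n)$.

Frehse, Málek and Steinhauer [8] reached $p>\frac{2d}{d+2}$ for homogeneous data using the Acerbi–Fusco Lipschitz truncation. Diening, Málek and Steinhauer [6] simplified their argument, and [13] follows that version. Breit, Diening and Fuchs introduced a solenoidal Lipschitz truncation. Its simplified form, due to Breit, Diening and Schwarzacher [3, §4], is the simplest previous treatment of this step that I know. It uses a vector potential, level sets of a maximal function, a Whitney covering and local polynomial approximations.

The related div–curl lemmas of Conti–Dolzmann–Müller [5] and Bulíček–Burczak–Schwarzacher [4] are also proved by Lipschitz truncation. The sequel [14] gives a more general smallness condition in the smaller range $p>\frac{2d}{d+1}$, which we do not consider.

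### What is new

The contribution is the proof, and in particular Lemma 2, which replaces the whole truncation method.

* No maximal function, Whitney covering, Lipschitz extension, biting lemma or div–curl lemma is invoked. The estimate is global, so there is no exhaustion by balls and no diagonal sequence.
* All $p$ are treated at once. Pseudomonotone operator theory and the parameter-dependent norms of [13] are not needed.
* Compactness comes from an explicit logarithmic stability estimate, Corollary 3.

Several ideas are borrowed. Modifying a gradient pointwise and then projecting it back appears in Iwaniec–Sbordone [11] and Fonseca–Müller [7]. Splitting at a level and integrating over the level is Marcinkiewicz's device, and Lemma 2 is in the spirit of the commutator estimates of Jawerth–Rochberg–Weiss [12]. Our average over $[k,k^2]$ corresponds to the choice of a good level in [6]. The energy estimate and the $q$-Laplace penalty are those of [13]; everything needed about them is proved here.

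## 2. Tools and notation

Besides the Sobolev–Rellich embeddings, Korn's inequality and Brouwer's fixed point theorem, we use two classical linear facts. Both hold for every $1<t<\infty$.

* **Calderón–Zygmund** [10, Theorem 9.9 and Lemma 7.12]. Let $\Gamma$ be the fundamental solution of $\Delta$ and $U$ a ball. If $h\in L^t(U)$ is extended by zero, then $\|\Gamma*h\|_{W^{2,t}(U)}\le C\|h\|_t$.
* **Bogovskiĭ** [2], [9, §III.3]. There is a linear operator $\mathcal B$, the same for all $t$, that maps mean-zero functions in $L^t(\Omega)$ boundedly into $W_0^{1,t}(\Omega;\mathbb R^d)$ and satisfies $\operatorname{div}\mathcal Bh=h$.

These are not additional prerequisites compared with [13]. That paper uses Bogovskiĭ's operator, whose standard estimate rests on Calderón–Zygmund theory.

Let $V_t=\{u\in W_0^{1,t}(\Omega;\mathbb R^d):\operatorname{div}u=0\}$, with norm $\|Du\|_t$. Fix
$$q>\max\Big\{s,\ d,\ \frac1{2-p}\Big\},$$
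and write $\|\cdot\|_*$ for the norm of $V_q^*$. For $u\in V_p$ and $v=u+g$ define
$$\langle Au,\varphi\rangle=\int S(Dv):D\varphi,\qquad \langle Tu,\varphi\rangle=-\int\big(v\otimes v:D\varphi+g_1v\cdot\varphi\big),$$
and $Fu=Au+Tu-f$. Integrals without a domain are over $\Omega$. Since $p<2$, (1) gives
$$|S(X)-S(Y)|\le C_2|X-Y|^{p-1}.\tag{6}$$
By (6) and $\frac2{p^*}+\frac1s\le1$, the map $F$ sends bounded subsets of $V_p$ to bounded subsets of $(W_0^{1,s})^*$. Since $(p-1)q'\le1$, (6) also gives
$$\|Au_1-Au_2\|_*\le C\|Du_1-Du_2\|_1^{p-1}.\tag{7}$$
Finally, $V_q\subset L^\infty$, and $V_p$ embeds compactly into $L^{2q'}$ and $L^{s'}$, because both exponents are below $p^*$. Hence
$$u_n\rightharpoonup u\ \text{ in }V_p\quad\Longrightarrow\quad\|Tu_n-Tu\|_*\to0.\tag{8}$$

## 3. Cut off, project, average

**Lemma 1.** *There is a linear operator $L$, bounded from $L^t(\Omega;\mathbb R^{d\times d})$ to $V_t$ for every $1<t<\infty$, such that $L\nabla w=w$ for all $w\in V_p$.*

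*Proof.* We invert the gradient, then correct the boundary values, then correct the divergence.

Cover $\partial\Omega$ by finitely many sets $U_j$ which, in suitable orthonormal coordinates, have the form $\{(y,\tau):|y|<\rho_j,\ |\tau-\gamma_j(y)|<h_j\}$. Here $\gamma_j$ is Lipschitz, and $\Omega\cap U_j$ is the part where $\tau>\gamma_j(y)$. The reflection $\sigma_j(y,\tau)=(y,2\gamma_j(y)-\tau)$ is a bi-Lipschitz map of $U_j$ onto itself. It fixes $\partial\Omega\cap U_j$ and sends $\Omega\cap U_j$ outside $\Omega$. Choose $\theta_j\in C_c^\infty(U_j)$ with $\sum_j\theta_j=1$ on $\partial\Omega$, and a ball $U$ containing $\overline\Omega$ and all the $U_j$.

Extend matrix fields $G$ by zero, and set
$$NG=\operatorname{div}(\Gamma*G),\qquad Q\psi=\Big(\psi-\sum_j\theta_j\,(\psi\circ\sigma_j)\Big)\Big|_\Omega,\qquad L=(I-\mathcal B\operatorname{div})\,QN.$$
The divergence of a matrix is taken row by row. The three factors are bounded maps
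$$L^t(\Omega)\xrightarrow{\ N\ }W^{1,t}(U)\xrightarrow{\ Q\ }W_0^{1,t}(\Omega)\xrightarrow{\ I-\mathcal B\operatorname{div}\ }V_t.$$
Indeed, $Q\psi$ vanishes on $\partial\Omega$ for smooth $\psi$, so by density it always has zero trace.

If $w\in V_p$ is extended by zero, then $N\nabla w=\Delta(\Gamma*w)=w$. Also $Qw=w$, since $w$ vanishes outside $\Omega$, and $\mathcal B\operatorname{div}w=0$. ∎

The next lemma is the main step.

**Lemma 2.** *Let $w\in V_p$ and $M,\eta\ge0$. Let $b$ be a measurable matrix field with*
$$|b|\le M|\nabla w|^{p-1},\qquad b:\nabla w\ge0,\qquad \Big|\int b:\nabla\varphi\Big|\le\eta\|D\varphi\|_q\quad\text{for all }\varphi\in V_q.$$
*Then, with $C=C(\Omega,p,q)$, for every $k>1$,*
$$\int_{\{|\nabla w|\le k\}}b:\nabla w\ \le\ C\Big(\eta k^2+\frac{M\|\nabla w\|_p^p}{\log k}\Big).$$

*Proof.* Put $a=\nabla w$ and $P=\nabla L$. Then $P$ is bounded on every $L^t$, $1<t<\infty$, and $Pa=a$.

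Fix $\lambda\in[k,k^2]$ and put $z=|a|/\lambda$. Split $a=a_0+a_1$ and $b=b_0+b_1$, where $a_0=a\mathbf 1_{\{z\le1\}}$ and $b_0=b\mathbf 1_{\{z\le1\}}$. Since $b:a\ge0$ and $a=Pa_0+Pa_1$,
$$\int_{\{|a|\le k\}}b:a\ \le\ \int b_0:a=\int b:Pa_0-\int b_1:Pa_0+\int b_0:Pa_1.\tag{9}$$
Taking $\varphi=La_0\in V_q$ in the hypothesis bounds the first term on the right by $C\eta\|a_0\|_q\le C\eta k^2$.

Let $r=(1+p)/2$, so that $1<r<p<2$. By Hölder's inequality, the other two terms are at most
$$C\big(\|b_1\|_2\|a_0\|_2+\|b_0\|_{r'}\|a_1\|_r\big).$$
Since $|a|=\lambda z$ and $|b|\le M\lambda^{p-1}z^{p-1}$, Young's inequality bounds this by
$$CM\lambda^p\Big(\int_{\{z\le1\}}\big(z^2+z^{(p-1)r'}\big)+\int_{\{z>1\}}\big(z^{2p-2}+z^r\big)\Big).$$
Both exponents on $\{z\le1\}$ are larger than $p$, because $2>p$ and $r'>p'$. Both exponents on $\{z>1\}$ are smaller than $p$. Let $\alpha>0$ be the least distance from $p$ of these four exponents. Then (9) gives
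$$\int_{\{|a|\le k\}}b:a\ \le\ C\eta k^2+CM\int_{\{a\ne0\}}|a|^p\min\Big\{\frac{|a|}\lambda,\frac\lambda{|a|}\Big\}^{\alpha}.$$
Average over $\lambda\in[k,k^2]$ with respect to $d\lambda/\lambda$, which has total mass $\log k$. The claim follows from Tonelli's theorem and
$$\int_0^\infty\min\Big\{\frac t\lambda,\frac\lambda t\Big\}^\alpha\,\frac{d\lambda}\lambda=\frac2\alpha\qquad(t>0).\qquad∎$$

**Corollary 3** (stability). *Let $u_1,u_2\in V_p$ with $\|Du_i\|_p\le R$. Then for every $k>1$,*
$$\|Du_1-Du_2\|_1^2\le C\Big(k^2\|Au_1-Au_2\|_*+\frac1{\log k}\Big),\tag{10}$$
*where $C$ depends only on $\Omega,p,q,S,g,R$.*

*Proof.* Put
$$w=u_1-u_2,\qquad b=S(Du_1+Dg)-S(Du_2+Dg),\qquad H=\delta+|Du_2+Dg|+|Dw|.$$
The field $b$ is symmetric, so (1) and (6) give
$$b:\nabla w\ge C_1H^{p-2}|Dw|^2\ge0,\qquad |b|\le C_2|\nabla w|^{p-1}.$$
Thus Lemma 2 applies with $M=C_2$ and $\eta=\|Au_1-Au_2\|_*$. Using Cauchy–Schwarz on $\{|\nabla w|\le k\}$, and $|Dw|\le k^{1-p}|\nabla w|^p$ on its complement, we get
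$$\|Dw\|_1\le\Big(\frac1{C_1}\int_{\{|\nabla w|\le k\}}b:\nabla w\Big)^{1/2}\Big(\int H^{2-p}\Big)^{1/2}+k^{1-p}\|\nabla w\|_p^p.$$
Here $\|\nabla w\|_p\le C$ by Korn's inequality, $\int H^{2-p}\le C$ since $0<2-p<p$, and $k^{2-2p}\le C/\log k$. Lemma 2 now gives (10). ∎

If $\eta=\|Au_1-Au_2\|_*\in(0,1)$, the choice $k=\eta^{-1/4}$ yields $\|Du_1-Du_2\|_1\le C|\log\eta|^{-1/2}$.

## 4. The energy estimate

**Lemma 4.** *For all $u\in V_q$,*
$$\langle Fu,u\rangle\ge G_1\|Du\|_p^p-G_2\|Du\|_p^2-G_3\|Du\|_p.$$

*Proof.* Put $h=\delta+|Dg|$. For $t>0$,
$$(h+t)^{p-2}t=(h+t)^{p-1}-h(h+t)^{p-2}\ge t^{p-1}-h^{p-1}.$$
Hence (2) and $|S(Dg)|\le C_2h^{p-1}$ give
$$S(Du+Dg):Du\ge G_1|Du|^p-(C_2+C_3)h^{p-1}|Du|.$$
Integrating,
$$\langle Au,u\rangle\ge G_1\|Du\|_p^p-(C_2+C_3)\|h\|_p^{p-1}\|Du\|_p.$$

For the convective term, write $v_iv_j=u_iv_j+g_iu_j+g_ig_j$ and sum over repeated indices. Since $q>d$, the products $u_iu_j$ lie in $W_0^{1,q}\subset L^\infty$, and integration by parts gives
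$$\int u_iv_j\,\partial_ju_i=-\frac12\int g_1|u|^2,\qquad \int g_iu_j\,\partial_ju_i=-\int u\otimes u:Dg.$$
Therefore
$$\langle Tu,u\rangle=\int\Big(u\otimes u:Dg-\tfrac12g_1|u|^2-g\otimes g:Du-g_1\,g\cdot u\Big).$$
By Hölder's inequality and (3),
$$|\langle Tu,u\rangle|\le G_2\|Du\|_p^2+\big(c_S\|g\|_{1,s}^2+c_Sc_K\|g_1\|_s\|g\|_{1,s}\big)\|Du\|_p.$$
Finally, $|\langle f,u\rangle|\le c_K\|f\|_{(W_0^{1,p})^*}\|Du\|_p$. The three estimates together prove the lemma. ∎

## 5. Proof of the theorem

If $G_3=0$, then $g=0$ and $f=0$, and $(v,\pi)=(0,0)$ is a solution. Otherwise define $R>0$ by $G_3=(2-p)G_1R^{p-1}$. Condition (4) then says $G_2R^{2-p}\le(p-1)G_1$, so
$$K:=G_2R^2+G_3R\le G_1R^p.$$
By Lemma 4, for $u\in V_q$,
$$\langle Fu,u\rangle\ge0\ \text{ if }\|Du\|_p=R,\qquad \langle Fu,u\rangle\ge-K\ \text{ if }\|Du\|_p\le R.\tag{11}$$

**Step 1: approximate solutions.** We show that for each $\varepsilon>0$ there is $u\in V_q$ with
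$$\|Du\|_p\le R,\qquad \|Fu\|_*\le\varepsilon^{1/q}K^{1/q'}.\tag{12}$$
Let $\langle Ju,\varphi\rangle=\int|Du|^{q-2}Du:D\varphi$. The map $F_\varepsilon=F+\varepsilon J:V_q\to V_q^*$ is continuous and is bounded on bounded sets. Choose increasing finite-dimensional subspaces $E_m\subset V_q$ with dense union.

Using any inner product on $E_m$, represent the restriction of $F_\varepsilon u$ to $E_m$ by a vector $\Phi(u)\in E_m$. Suppose $\Phi$ had no zero in the compact convex set $\{u\in E_m:\|Du\|_p\le R\}$. By Brouwer's theorem, $u\mapsto-R\,\Phi(u)/\|D\Phi(u)\|_p$ would have a fixed point. There $\|Du\|_p=R$ and $\langle F_\varepsilon u,u\rangle<0$, contradicting (11).

So there is $u_m\in E_m$ with $\|Du_m\|_p\le R$ such that $F_\varepsilon u_m$ vanishes on $E_m$. Testing with $u_m$ and using (11) gives $\varepsilon\|Du_m\|_q^q\le K$. Along a subsequence, $u_m\rightharpoonup u$ in $V_q$, and $u$ obeys the same two bounds.

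The functionals $F_\varepsilon u_m$ are uniformly bounded and vanish on $E_m$, so they tend weakly to $0$. Thus
$$\langle F_\varepsilon u_m-F_\varepsilon u,\,u_m-u\rangle=-\langle F_\varepsilon u_m,u\rangle-\langle F_\varepsilon u,u_m-u\rangle\to0.$$
On the left, the contribution of $T$ tends to $0$ by (8), and that of $A$ is nonnegative. The contribution of $\varepsilon J$ is at least $\varepsilon2^{2-q}\|Du_m-Du\|_q^q$, by the elementary inequality
$$(|X|^{q-2}X-|Y|^{q-2}Y):(X-Y)\ge2^{2-q}|X-Y|^q\qquad(q\ge2).$$
Hence $u_m\to u$ in $V_q$, and $F_\varepsilon u=0$. Consequently $\|Fu\|_*\le\varepsilon\|Du\|_q^{q-1}\le\varepsilon^{1/q}K^{1/q'}$, which proves (12).

**Step 2: the limit.** By (12) there is a sequence $(u_n)$ with $\|Du_n\|_p\le R$ and $\|Fu_n\|_*\to0$. Passing to a subsequence, $u_n\rightharpoonup u$ in $V_p$. By (8), the sequence $Au_n=Fu_n-Tu_n+f$ converges in $V_q^*$. Corollary 3 therefore gives
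$$\limsup_{n,m\to\infty}\|Du_n-Du_m\|_1^2\le\frac C{\log k}\qquad\text{for every }k>1.$$
So $(Du_n)$ is Cauchy in $L^1$, and its limit is $Du$. By (7) and (8), $Fu=0$ on $V_q$.

**Step 3: the pressure.** Recall that $Fu\in(W_0^{1,s})^*$. Write $\bar h$ for the mean of $h$ over $\Omega$. The functional $h\mapsto\langle Fu,\mathcal B(h-\bar h)\rangle$ is bounded on $L^s$, so it is represented by some $\pi\in L^{s'}$.

For $\varphi\in C_c^\infty(\Omega;\mathbb R^d)$ we have $\varphi-\mathcal B\operatorname{div}\varphi\in V_q$. Hence
$$\langle Fu,\varphi\rangle=\langle Fu,\mathcal B\operatorname{div}\varphi\rangle=\int\pi\operatorname{div}\varphi.$$
By density this holds for all $\varphi\in W_0^{1,s}$, which is (5) for $v=u+g$. Since $u\in V_p$, the field $v$ has divergence $g_1$ and trace $g_2$. ∎
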